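\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\de}{\mathrm d}
\newcommand{\leS}{\leq_S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\title[Killing splittings and wind completeness]{Killing splittings of spacetimes:\\ from global hyperbolicity to\\ the completeness of wind Finslerian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caponio, Javaloyes and S\'anchez described the causality of a spacetime $\R\times M$ with spacelike slices and Killing field $K=\partial_t$ (an {\em SSTK splitting}) by means of a wind Riemannian structure on $M$. Their theorem is strengthened here in two ways, with no restriction on the causal character of $K$: (a) the splitting is no longer assumed, as its existence is characterized in causal terms, and (b) global hyperbolicity is shown to be equivalent to the existence of a splitting with {\em Cauchy} slices and the same $K$.

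In particular, a wind Finslerian structure has compact intersections of closed forward and backward balls if and only if a trivial projective change makes it complete; the new velocities can even be bounded by a complete Riemannian metric. This follows from a necessary and sufficient condition for the existence of a Cauchy temporal function equivariant under a proper action of an arbitrary Lie group. Stationary Cauchy foliations which cross ergoregions and black hole horizons are also obtained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The completeness of a Finsler metric and the global hyperbolicity of a spacetime are tied together by two classical questions. One of them is whether a complete Killing field $K$ can be written globally as $\partial_t$, for a function $t$ with spacelike or, better, Cauchy level sets. For timelike $K$, Javaloyes and S\'anchez \cite{JS08} proved that spacelike levels can be achieved exactly when the spacetime is distinguishing. The other is whether a Finsler metric $F$ becomes complete after a {\em trivial projective change} $F-\de f$. This happens exactly when its closed forward and backward balls have compact intersections, as shown in \cite[Theorem 5.10]{CJS11} for Randers metrics and by Matveev \cite{Mat} in general. The questions meet because changing the slices of a stationary spacetime amounts to a trivial projective change of its Fermat metric.

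Caponio, Javaloyes and S\'anchez \cite{CJS} extended this correspondence to Killing fields of any causal character. Randers metrics are then replaced by {\em wind Riemannian structures} $\Sigma$, which model Zermelo's navigation under a possibly strong wind. Their structural result \cite[Theorem 5.9]{CJS} starts from a given SSTK splitting and determines its place in the causal ladder in terms of $\Sigma$. Its last two items are:
\begin{enumerate}
\item[(A)] the spacetime is globally hyperbolic iff $\bar B^+_\Sigma(x,r)\cap\bar B^-_\Sigma(y,r')$ is compact for all $x,y\in M$ and $r,r'>0$;
\item[(B)] the slices are Cauchy iff all the balls $B^\pm_\Sigma(x,r)$ are precompact, iff $\Sigma$ is forward and backward geodesically complete.
\end{enumerate}
Caponio and Javaloyes \cite{CJ} generalized the theorem to cone structures and wind Finslerian structures, again for a given splitting.

These results leave both questions unanswered when $K$ is somewhere spacelike. They do not say when a splitting exists; even for causal $K$, the general results of Costa e Silva and Flores \cite{CF} concern topological splittings. Moreover, the passage from (A) to (B) by a change of slices is proved in \cite[Corollary 6.11]{CJS} only for causal $K$. In that case one moves any spacelike Cauchy hypersurface with the flow (see \cite{BC} for a recent use of this). As observed in \cite[Remark 6.12]{CJS}, the argument breaks down under strong wind, because spacelike orbits may miss the hypersurface.

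Our purpose is to answer both questions for arbitrary $K$. The relevant condition on the flow $\Phi$ of $K$ is that {\em each orbit eventually leaves the past of each point}:
\begin{equation}\label{eesc}
\{s\in\R:\ \Phi_s(p)\ll q\}\quad\text{is bounded from above, for all } p,q.
\end{equation}
It holds trivially in any SSTK splitting. Rather than moving a given hypersurface, we will build the function $t$ from its equivariance. This works equally well for any Lie group of symmetries and any cone structure, so we will proceed in that generality.

\smallskip

The contents are distributed as follows. Section~\ref{s2} fixes the background and extends \eqref{eesc} to a Lie group $G$ endowed with a homomorphism $\chi:G\to\R$. Section~\ref{s3} contains the basic construction (Proposition~\ref{pconstr}) and its application to stably causal structures. In Section~\ref{s4} we obtain an equivariant version of the theorem of Geroch \cite{Ge} and Bernal and S\'anchez \cite{BS} (Theorem~\ref{tmain}):
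\begin{quote}{\em
A proper action admits a Cauchy temporal function $t$ with $t\circ\varphi=t+\chi(\varphi)$ for all $\varphi\in G$ iff the cone structure is globally hyperbolic and the sets $\{\varphi:\chi(\varphi)\leq c,\ p\ll\varphi q\}$ are precompact. In this case, $\de t$ can be required to dominate a complete invariant Riemannian metric on causal vectors.}
\end{quote}
The closest precedents are due to M\"uller \cite{Mu}, for compact groups, and to Garc\'{\i}a-Heveling and Zeghib \cite{GZ}, for spacetimes without observer horizons, whose Cauchy hypersurfaces are compact. Neither compactness is assumed here.

Section~\ref{s5} returns to a single vector field and answers the first question (Theorem~\ref{tladder}):
\begin{quote}{\em
A complete conformal Killing field comes from an SSTK splitting iff the spacetime is stably causal and \eqref{eesc} holds for Seifert's relation. Condition \eqref{eesc} itself suffices if the spacetime is causally continuous, or if it is distinguishing and $K$ is future-pointing causal. A splitting with Cauchy slices exists iff the spacetime is globally hyperbolic and \eqref{eesc} holds.}
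\end{quote}
The second question is answered in Section~\ref{s6} (Theorem~\ref{twind}):
\begin{quote}{\em
A wind Finslerian structure satisfies the condition in {\rm (A)} iff some trivial projective change of it satisfies those in {\rm (B)}. The new structure can be taken inside the unit ball bundle of a complete Riemannian metric, and equal to the original one on any prescribed compact set.}
\end{quote}
Black holes and other symmetry groups are considered in Section~\ref{s7}. We finish with some conclusions and a short list of symbols.

\section{Cone structures with symmetries}\label{s2}

\subsection{Causal background}
Let $L$ be a connected manifold endowed with a smooth, strongly convex cone structure in the sense of \cite{JS20,CJ}. We denote by $\C\subset TL\setminus\mathbf 0$ the set of all its future-pointing causal vectors. The main example is a spacetime $(L,g)$; the diffeomorphisms preserving $\C$ are then the conformal maps preserving the time-orientation. The symbols $\ll$, $\leq$, $I^\pm$, $J^\pm$ have their usual meaning.

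A {\em temporal function} is a smooth $\tau:L\to\R$ with $\de\tau>0$ on $\C$. It is {\em Cauchy} if it maps each inextendible causal curve onto $\R$. The structure is {\em stably causal} if it admits a temporal function, and {\em globally hyperbolic} if it is causal and all the sets $J^+(p)\cap J^-(q)$ are compact. We will use the following standard facts. See \cite{BEE,Ge,BS} for spacetimes and \cite{FS,BeSu,Mi19,CJ} for cone structures.
\begin{enumerate}
\item[(C1)] The sets $I^\pm(p)$ are open and have $p$ in their closures. Each of $p\ll q\leq r$ and $p\leq q\ll r$ implies $p\ll r$.
\item[(C2)] A globally hyperbolic structure admits a Cauchy temporal function, and $J^+(A)\cap J^-(A')$ is compact for all compact $A,A'$.
\item[(C3)] If $\tau$ is a Cauchy temporal function, then the structure is globally hyperbolic and all the sets $J^+(p)\cap\{\tau\leq c\}$ are compact.
\end{enumerate}
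In the stably causal case, we write
\[
p\leS q\quad\Longleftrightarrow\quad \tau(p)\leq\tau(q)\ \text{ for every temporal function }\tau .
\]
This relation is transitive, contains $\leq$, and is invariant under the diffeomorphisms preserving $\C$. It was identified by Minguzzi \cite{Mi10}:
\begin{enumerate}
\item[(C4)] In a stably causal spacetime, $\leS$ is Seifert's relation, and it is the smallest closed transitive relation containing $\leq$.
\end{enumerate}

\subsection{Adapted functions and escaping actions}

\begin{convention}
Throughout, $G$ is a second countable Lie group, possibly discrete, which acts smoothly on $L$ preserving $\C$, and $\chi:G\to(\R,+)$ is a continuous homomorphism. The flow of a complete vector field is regarded as the case $G=\R$, $\chi=\mathrm{id}$. An {\em exhaustion} is a sequence of compact sets $A_n\subset \operatorname{int}A_{n+1}$, $n\geq1$, covering $L$.
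\end{convention}

\begin{defi}\label{desc}
A function $t:L\to\R$ is {\em adapted} if $t(\varphi p)=t(p)+\chi(\varphi)$ for all $\varphi\in G$ and $p\in L$. The action is {\em escaping} if
\[
\{\varphi\in G:\ \chi(\varphi)\leq c,\ p\ll\varphi q\}
\]
is precompact for all $p,q\in L$ and $c\in\R$. In the stably causal case, the action is {\em stably escaping} if the same holds with $\leS$ in place of $\ll$.
\end{defi}

For a flow, being escaping is just \eqref{eesc}. Inverting the elements of $G$, one sees that these properties are preserved by the {\em time reversal} $(\C,\chi)\mapsto(-\C,-\chi)$. For a compact $A\subset L$, put
\[
G(A,c)=\{\varphi\in G:\ \chi(\varphi)\leq c,\ x\leq\varphi y\ \text{ for some } x,y\in A\},
\]
and define $G_S(A,c)$ in the same way by using $\leS$.

\begin{lemma}\label{lcompact}
If the action is escaping, then:
\begin{enumerate}[(i)]
\item all the sets $G(A,c)$ are precompact;
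\item for each compact $A$ there is $c_A\geq0$ such that $\chi(\varphi)\geq-c_A$ whenever $x\leq\varphi y$ for some $x,y\in A$;
\item the action is proper.
\end{enumerate}
If it is stably escaping, the sets $G_S(A,c)$ are precompact too.
\end{lemma}

\begin{proof}
Cover $A$ by finitely many sets $I^+(p_i)$, and also by finitely many sets $I^-(q_k)$. If $x\leq\varphi y$ with $x,y\in A$, then $p_i\ll\varphi q_k$ for some $i,k$. Likewise, $x\leS\varphi y$ gives $p_i\leS\varphi q_k$. This proves $(i)$ and the last assertion. For $(ii)$, notice that $\chi$ is bounded on $G(A,0)$. For $(iii)$, if $\varphi A\cap A\neq\emptyset$ then $\varphi$ or $\varphi^{-1}$ belongs to $G(A,0)$.
\end{proof}

\section{The stably causal case: adapted temporal functions}\label{s3}

\subsection{An implicit average}
In general, a temporal function cannot be averaged over a non-compact group. We will average functions which vanish far enough in the past, and recover $t$ from an implicit equation. Fix once and for all a smooth unbounded function $\theta:\R\to[0,+\infty)$ with $\theta=0$ on $(-\infty,0]$ and $\theta'>0$ on $(0,+\infty)$.

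\begin{defi}\label{dbump}
A {\em future bump} is a smooth $u:L\to[0,+\infty)$ such that $\de u>0$ on $\C$ at the points where $u>0$. It is {\em tame} if
\[
\{\varphi\in G:\ \chi(\varphi)\leq c,\ u\circ\varphi\not\equiv0\text{ on }A\}
\]
is precompact for every compact $A\subset L$ and $c\in\R$.
\end{defi}

The zeroes of $u$ are minima, so $\de u\geq0$ on all of $\C$.

\begin{prop}\label{pconstr}
Let $\{u_j\}_{j\geq1}$ be tame future bumps such that the sets $\{u_j>0\}$ cover $L$. There are numbers $\bar r_j>0$ such that, for any choice of $r_j\geq\bar r_j$, some adapted temporal function $t$ satisfies:
\begin{equation}\label{elow}
\text{for each $p\in L$ there are $j$ and $\varphi$ with }\ u_j(\varphi p)>0,\quad t(\varphi p)<-r_j.
\end{equation}
\end{prop}

\begin{proof}
Take an exhaustion $\{A_j\}$. By tameness, there is $b_j\geq0$ such that $\chi(\varphi)\geq-b_j$ whenever $u_j\circ\varphi\not\equiv0$ on $A_j$. Put $\bar r_j=b_j+j$. Given $r_j\geq\bar r_j$ and a right-invariant Haar measure $\mu$, define
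\[
\Psi(p,s)=\sum_{j\geq1}\int_G\theta\big(-s-\chi(\varphi)-r_j\big)\,u_j(\varphi p)\,\de\mu(\varphi),\qquad (p,s)\in L\times\R .
\]
Let $(p,s)\in A_k\times[-k,+\infty)$. For $j\geq k$ the integrand vanishes identically, because $u_j(\varphi p)\neq0$ implies $-s-\chi(\varphi)-r_j\leq k-j\leq 0$. For $j<k$, it vanishes unless $\chi(\varphi)\leq k$ and $u_j\circ\varphi\not\equiv0$ on $A_k$, that is, outside a fixed precompact subset of $G$. Hence $\Psi$ is smooth and can be differentiated term by term under the integral sign. It also follows that, for fixed $p$, $\Psi(p,s)=0$ when $s$ is large.

Choosing $j$ with $u_j(p)>0$ and integrating over a small neighborhood of the identity, we see that $\Psi(p,s)\to+\infty$ as $s\to-\infty$. If $\Psi(p,s)>0$, both factors of some integrand are positive on a non-empty open subset of $G$. Therefore, at such a point,
\[
\partial_s\Psi<0,\qquad \de_p\Psi(v)>0\quad\text{for all }v\in\C\cap T_pL .
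\]
So the equation $\Psi(p,t(p))=1$ has a unique solution $t(p)$. By the implicit function theorem $t$ is smooth, and $\de t(v)=-\de_p\Psi(v)/\partial_s\Psi>0$ on $\C$.

For $\eta\in G$, the substitution $\varphi\mapsto\varphi\eta$ gives $\Psi(\eta p,s+\chi(\eta))=\Psi(p,s)$. Thus, $t$ is adapted. Finally, some integrand is positive at $(p,t(p))$ for some $\varphi$, and this is \eqref{elow}.
\end{proof}

\subsection{Existence of tame bumps}
We begin with a smooth version of the usual separation argument for ordered spaces. Say that $B\subset L$ is {\em free from} $A\subset L$ if no $x\in A$, $y\in B$ satisfy $x\leS y$.

\begin{lemma}\label{lsep}
Let $(L,\C)$ be stably causal and let $A,B$ be compact, with $B$ free from $A$. There is a smooth $w:L\to[0,1]$ with $\de w\geq0$ on $\C$, $w|_A=1$ and $w|_B=0$.
\end{lemma}

\begin{proof}
Given $x\in A$ and $y\in B$, some temporal function has $\tau(x)>\tau(y)$. Composing it with a non-decreasing cutoff, we get $w_{xy}:L\to[0,1]$ with $\de w_{xy}\geq0$ on $\C$, equal to $1$ near $x$ and to $0$ near $y$. For fixed $x$, a finite product $w_x$ of these functions vanishes on $B$ and equals $1$ near $x$. Choose $x_1,\dots,x_l$ so that the sets $\{w_{x_i}=1\}$ cover $A$, and put $w=1-\prod_i(1-w_{x_i})$.
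\end{proof}

\begin{lemma}\label{ltame}
Let $(L,\C)$ be stably causal and the action stably escaping. For each compact $A\subset L$ there is a tame future bump which is positive on $A$.
\end{lemma}

\begin{proof}
Take an exhaustion with $A\subset A_1$. Take also compact sets $Q_m$, $m\geq1$, covering $G$ and such that each compact subset of $G$ meets $Q_m$ for only finitely many $m$. By Lemma~\ref{lcompact}, $G_S(A_n,n)$ lies in a precompact open set $O_n\subset G$. Define the compact sets
\[
B_{nm}=\{\varphi y:\ \varphi\in Q_m\setminus O_n,\ \chi(\varphi)\leq n,\ y\in A_n\}.
\]
By construction, $B_{nm}$ is free from $A_n$. Let $k(n,m)$ be the largest $k\in\{n,\dots,n+m\}$ such that $B_{nm}$ is free from $A_k$.

For each $k$, only finitely many pairs satisfy $k(n,m)<k$. Indeed, such a pair has $n<k$. If also $m\geq k$, then $B_{nm}$ is not free from $A_k$. Hence $Q_m$ meets the precompact set $G_S(A_k,k)$, which leaves finitely many values of $m$.

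Let $w_{nm}$ be given by Lemma~\ref{lsep} for the sets $A_{k(n,m)}$ and $B_{nm}$, and let $\tau$ be a temporal function. On each $A_k$ all but finitely many $w_{nm}$ equal $1$. So,
\[
u=e^\tau\prod_{n,m}w_{nm}
\]
is a future bump, and it is positive on $A_1$. If $\chi(\varphi)\leq n$ and $\varphi\notin O_n$, then $u\circ\varphi=0$ on $A_n$. As $n$ is arbitrary, $u$ is tame.
\end{proof}

\begin{thm}\label{tstable}
If $(L,\C)$ is stably causal and the action is stably escaping, there exists an adapted temporal function. The converse holds whenever $\chi$ is a proper map, in particular for flows.
\end{thm}

\begin{proof}
Apply Lemma~\ref{ltame} to the members of an exhaustion, and then Proposition~\ref{pconstr}. Conversely, if $t$ is adapted and temporal, then $p\leS\varphi q$ implies $\chi(\varphi)\geq t(p)-t(q)$. So the set in Definition~\ref{desc} lies in $\chi^{-1}([t(p)-t(q),c])$.
\end{proof}

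\section{The globally hyperbolic case: adapted Cauchy functions}\label{s4}

Proposition~\ref{pconstr} will now be applied twice, once for each time-orientation, and the two resulting functions will be averaged. The idea of balancing a future function against a past one is Geroch's \cite{Ge}. It also underlies \cite{Mat}, where half the difference of the backward and forward distances to a point is used. Under strong wind these distances may be infinite or discontinuous, and our two functions will take their place.

\subsection{Two auxiliary results}
The first lemma is a variant of a result by Bernard and Suhr \cite[Lemma 2.3]{BeSu}.

\begin{lemma}\label{lbump}
Let $(L,\C)$ be globally hyperbolic and $p\ll x$. There is a future bump $u$ with $u(x)>0$ which vanishes outside $I^+(p)$. If the action is escaping, $u$ is tame.
\end{lemma}

\begin{proof}
The open set $U=I^+(p)$ contains the causal future of each of its points. So it is globally hyperbolic, and it has its own Cauchy temporal function $\tau$. Let $z\in\partial U$ and let $\gamma:[0,1]\to L$ be a future-pointing timelike curve starting at $z$. By (C1), $\gamma|_{(0,1]}$ lies in $U$, where it is past-inextendible. Thus $\tau(\gamma(\varepsilon))<\tau(x)-1$ for some $\varepsilon>0$. Then $I^-(\gamma(\varepsilon))$ is a neighborhood of $z$, and $\tau<\tau(x)-1$ on its intersection with $U$. Consequently, $u=\theta(\tau-\tau(x)+1)$ extends smoothly by $0$ to $L$. For the last assertion, the set in Definition~\ref{dbump} lies in $G(A\cup\{p\},c)$.
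\end{proof}

The next definition includes the invariant counterpart of the completely uniform temporal functions in \cite{BeSu}.

\begin{defi}\label{dunif}
An adapted temporal function $t$ is {\em uniform} if there is a complete $G$-invariant Riemannian metric $h$ on $L$ with $\de t(v)\geq|v|_h$ for all $v\in\C$. An invariant function $\rho:L\to\R$ is {\em $G$-proper} if each set $\{|\rho|\leq N\}$ is contained in $G\cdot A$ for some compact $A$.
\end{defi}

\begin{lemma}\label{lunif}
Assume that the action is proper. Let $t$ be an adapted temporal function and $\rho$ a smooth $G$-proper function. If $|\de\rho|\leq\de t$ on the causal vectors based outside $G\cdot A_0$, for some compact $A_0$, then $t$ is uniform.
\end{lemma}

\begin{proof}
By compactness and invariance, $|\de\rho|\leq\kappa\,\de t$ on all of $\C$ for some $\kappa\geq1$. A proper action admits an invariant Riemannian metric $h_0$ and smooth invariant partitions of unity \cite{Pa}. The function
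\[
p\mapsto\min\{\de t(v):\ v\in\C\cap T_pL,\ |v|_{h_0}=1\}
\]
is continuous, positive and invariant. So it is bounded from below by a smooth invariant $\lambda>0$. The invariant metric
\[
h=\tfrac12\big(\lambda^2h_0+\kappa^{-2}\,\de\rho^2\big)
\]
satisfies $|v|_h\leq\de t(v)$ on $\C$.

As $\rho$ is Lipschitz for $h$, any Cauchy sequence stays in some $G\cdot A$ with $A$ compact. For small $\varepsilon>0$, the closed $h$-balls of radius $\varepsilon$ centered at points of $A$ are compact. By invariance, so are those centered at points of $G\cdot A$. Hence the sequence converges.
\end{proof}

\subsection{The equivariant splitting theorem}

\begin{thm}\label{tmain}
The following assertions are equivalent:
\begin{enumerate}[(i)]
\item $(L,\C)$ is globally hyperbolic and the action is escaping.
\item The action is proper and there are two adapted temporal functions whose difference is $G$-proper.
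\item The action is proper and there is a uniform adapted temporal function.
\item The action is proper and there is an adapted Cauchy temporal function.
\end{enumerate}
In this case, given an adapted temporal function $t_0$ and a compact $A\subset L$, the function in (iii) and (iv) can be chosen equal to $t_0$ on $G\cdot A$.
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. The action is proper by Lemma~\ref{lcompact}. By Lemma~\ref{lbump} and second countability, there are points $p_j$ and tame future bumps $u_j$, vanishing outside $I^+(p_j)$, whose positivity sets cover $L$. By time reversal, there are also points $q_j$ and tame future bumps $u'_j$ for $(-\C,-\chi)$, vanishing outside $I^-(q_j)$, whose positivity sets cover $L$.

Put $P_n=\{p_1,q_1,\dots,p_n,q_n\}$ and choose
\[
r_n\geq n+c_{P_n},
\]
large enough for Proposition~\ref{pconstr} to apply to both sequences. Let $t^+$ be the function obtained from $\{u_j\}$, and let $t^-$ be {\em minus} the function obtained from $\{u_j'\}$. Both are adapted and temporal for $(\C,\chi)$.

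Fix $x\in L$. By \eqref{elow}, there are indices $j,k$ and $\varphi,\varphi'\in G$ such that
\[
p_j\leq\varphi x,\quad t^+(x)+\chi(\varphi)<-r_j,\qquad\quad
\varphi'x\leq q_k,\quad t^-(x)+\chi(\varphi')>r_k .
\]
Writing $\eta=\varphi\varphi'^{-1}$, we obtain
\begin{equation}\label{ekey}
p_j\leq\varphi x\leq\eta q_k,\qquad\quad t^-(x)-t^+(x)>r_j+r_k+\chi(\eta).
\end{equation}
Let $n=\max\{j,k\}$. The first part of \eqref{ekey} gives $\chi(\eta)\geq-c_{P_n}$. The second one then yields
\[
t^-(x)-t^+(x)>\max\{n,\chi(\eta)\}.
\]
In particular, $t^--t^+>0$. If $t^-(x)-t^+(x)\leq N$ for an integer $N$, then $n\leq N$ and $\eta\in G(P_N,N)$. Therefore,
\[
\varphi x\in J^+(P_N)\cap J^-\big(\overline{G(P_N,N)}\cdot P_N\big).
\]
This set does not depend on $x$, and it is compact by Lemma~\ref{lcompact} and (C2). So $t^--t^+$ is $G$-proper.

$(ii)\Rightarrow(iii)$. Call the two functions $t^\pm$ and put
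\begin{equation}\label{emean}
t=\tfrac12(t^-+t^+),\qquad\rho=\tfrac12(t^--t^+).
\end{equation}
Since $t\pm\rho$ are temporal, $|\de\rho|<\de t$ on $\C$, and Lemma~\ref{lunif} applies.

$(iii)\Rightarrow(iv)$. Both ends of an inextendible causal curve have infinite length for a complete Riemannian metric. Hence any uniform function is Cauchy.

$(iv)\Rightarrow(i)$. Let $t$ be adapted and Cauchy. Global hyperbolicity follows from (C3). If $\chi(\varphi)\leq c$ and $p\ll\varphi q$, then $\varphi q$ lies in the compact set $J^+(p)\cap\{t\leq t(q)+c\}$. By properness, $\varphi$ lies in a fixed compact subset of $G$.

For the last assertion, take a smooth convex $\beta:\R\to\R$ with $\beta(z)=|z|$ for $|z|\geq1$. Consider the regularized maximum and minimum
\[
m_\pm(a,b)=\tfrac12\big(a+b\pm\beta(a-b)\big).
\]
Their two partial derivatives are non-negative and add up to $1$. So they transform pairs of adapted temporal functions into adapted temporal functions.

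Let $t,\rho$ be as in \eqref{emean} for the functions $t^\pm$ of the first step. Subtracting the same constant from $t^+$ and $t^-$, assume that $t<t_0-1$ on $A$. Choose $c>0$ with $t^++c>t_0+1$ on $A$, and set
\[
t'=m_+\big(t,\ m_-(t_0,\,t^++c)\big).
\]
Then $t'=t_0$ on $A$ and, thus, on $G\cdot A$. Wherever $\rho\geq c+1$, we have
\[
m_-(t_0,t^++c)\leq t^++c=t-\rho+c\leq t-1,
\]
so that $t'=t$ there. As $\rho$ is positive and $G$-proper, $t'$ is uniform by Lemma~\ref{lunif}.
\end{proof}

\section{Characterization of SSTK splittings}\label{s5}

\subsection{The causal ladder without a prescribed splitting}
Let $(L,g)$ be a spacetime and $K$ a complete conformal Killing field, with flow $\Phi$. An adapted temporal function is now a temporal function with $K(t)=1$. Given one, the flow identifies $L$ with $\R\times M$, where $M=t^{-1}(0)$ is spacelike and $K=\partial_t$.

If $K$ is Killing, this is precisely an SSTK splitting in the sense of \cite[Section 3.1]{CJS}. In general it is an SSTK splitting of $|g(\nabla t,\nabla t)|\,g$. Indeed, this is the only metric in the conformal class for which $\de t$ has unit length, so it is invariant under the flow.

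\begin{convention}
In either case we will say that $K$ {\em splits} the spacetime. The time-orientation is prescribed, so $K$ and $-K$ are treated separately.
\end{convention}

Let $\bar J$ be the closure of $\leq$ in $L\times L$. If $p'\ll p$, $q\ll q'$ and $(\Phi_s(p),q)\in\bar J$, then $\Phi_s(p')\ll q'$. Hence \eqref{eesc} implies that
\begin{equation}\label{eclosed}
\{s\in\R:\ (\Phi_s(p),q)\in\bar J\}\quad\text{is bounded from above, for all }p,q.
\end{equation}
Recall that $(L,g)$ is {\em reflecting} if $q\in\overline{I^+(p)}$ is equivalent to $p\in\overline{I^-(q)}$. It is {\em causally continuous} if it is also distinguishing, and this implies stable causality \cite{BEE,BS}. The proof of the next lemma adapts the limit curve argument of \cite[Theorem 4.5]{CJS}, where a splitting was already available.

\begin{lemma}\label{lreflect}
If $K$ is future-pointing causal and \eqref{eesc} holds, then $(L,g)$ is reflecting.
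\end{lemma}

\begin{proof}
By time reversal, it is enough to prove that $(p,q)\in\bar J$ implies $q\in\overline{I^+(p)}$. We may assume $p\not\leq q$. Take causal curves $\gamma_n$ from $p_n\to p$ to $q_n\to q$. By the limit curve theorem \cite[Theorem 3.1]{Mi08}, after passing to a subsequence, there is a future-inextendible causal curve $\sigma$ starting at $p$, each of whose points $x$ is a limit of points $x_n\in\gamma_n$. In particular, $(x,q)\in\bar J$.

Fix $\varepsilon>0$ and suppose that $\sigma$ does not meet $I^+(\Phi_{-\varepsilon}(p))$. Then the orbit segment from $\Phi_{-\varepsilon}(p)$ to $p$, followed by $\sigma$, is an unbroken lightlike pregeodesic. Conformal maps preserve such curves, so the whole orbit of $p$ is a lightlike pregeodesic. It has no future endpoint, since $K$ has no zeroes. By uniqueness of geodesics, $\sigma$ contains $\Phi_s(p)$ for all $s\geq0$, which contradicts \eqref{eclosed}.

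Hence $\Phi_{-\varepsilon}(p)\ll x$ for some $x\in\sigma$, and then $\Phi_{-\varepsilon}(p)\ll x_n\leq q_n$ for large $n$. Applying $\Phi_\varepsilon$ and letting $n\to\infty$, we get $\Phi_\varepsilon(q)\in\overline{I^+(p)}$. Now let $\varepsilon\to0$.
\end{proof}

\begin{thm}\label{tladder}
Let $K$ be a complete conformal Killing field on a spacetime $(L,g)$.
\begin{enumerate}[(i)]
\item $K$ splits the spacetime iff $(L,g)$ is stably causal and $\{s:\Phi_s(p)\leS q\}$ is bounded from above for all $p,q\in L$.
\item If $(L,g)$ is causally continuous, then $K$ splits it iff \eqref{eesc} holds.
\item If $K$ is future-pointing causal, then it splits the spacetime iff $(L,g)$ is distinguishing and no orbit of $K$ is contained in the chronological past of a point.
\item $K$ splits the spacetime with Cauchy slices iff $(L,g)$ is globally hyperbolic and \eqref{eesc} holds.
\end{enumerate}
In particular, every globally hyperbolic SSTK spacetime admits an SSTK splitting with the same Killing field and Cauchy slices.
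\end{thm}

\begin{proof}
Part $(i)$ is Theorem~\ref{tstable}. It shows that \eqref{eesc} holds in any splitting, and that the conditions in $(ii)$ and $(iii)$ are necessary. Part $(iv)$ is Theorem~\ref{tmain}, because a flow with a continuous adapted function is proper. The final assertion follows. It remains to prove sufficiency in $(ii)$ and $(iii)$.

$(ii)$ Let $(p,q)\in\bar J$ and $q\ll q'$. Then $p\in\overline{I^-(q')}$ and, by reflectivity, $q'\in\overline{I^+(p)}$. Letting $q'\to q$ gives $q\in\overline{I^+(p)}$. Thus $\bar J=\{(p,q):I^+(q)\subset I^+(p)\}$, which is transitive. By (C4), $\bar J$ coincides with $\leS$. So \eqref{eclosed} is the condition in $(i)$.

$(iii)$ As $K$ is causal, the set in \eqref{eesc} contains $(-\infty,s]$ whenever it contains $s$. Hence it is unbounded from above only if the whole orbit of $p$ lies in $I^-(q)$. So \eqref{eesc} holds, Lemma~\ref{lreflect} gives causal continuity, and $(ii)$ applies.
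\end{proof}

\begin{rem}
Parts $(i)$ and $(iv)$ hold for any cone structure, with the same proof. The pairs $(p,q)$ excluded in $(iii)$ are the {\em ancestral pairs} of Harris and Low \cite{HL}, also studied in \cite{CF}. For timelike $K$ the past of any orbit is all of $L$, so these pairs cannot occur in a chronological spacetime. Then $(iii)$ reduces to the theorem in \cite{JS08}.
\end{rem}

\subsection{Sharpness of the hypotheses}

\begin{exe}[Lightlike $K$]
Consider the plane wave $g=-2\,\de u\,\de v-x^2\de u^2+\de x^2$ on $\R^3$, with $K=\partial_v$ future-pointing. It is causally continuous \cite[Chapter 13]{BEE}, and the flow is free and proper. A curve parametrized by $u$ is timelike iff $2\dot v>\dot x^2-x^2$. For $x=\lambda\sin(u/2)$, the integral of the right-hand side over $[0,2\pi]$ is $-3\pi\lambda^2/4$, which is arbitrarily negative. So the whole orbit $\{u=x=0\}$ lies in the past of the point $(u,v,x)=(2\pi,0,0)$, and $K$ does not split the spacetime. Thus, the condition on the orbits in $(ii)$ and $(iii)$ cannot be omitted.
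\end{exe}

\begin{exe}[Role of Seifert's relation]
In $(i)$, the relation $\leS$ cannot be replaced by $\ll$. Put $\varepsilon_n=2^{-n}$, $n\geq0$. Let $N$ be the $(y,x)$-plane minus the origin and the segments
\[
S_n=\{\varepsilon_n\}\times[-4\varepsilon_n,-\tfrac32\varepsilon_n].
\]
Let $D_n$ be the closed disc with center $(0.49\,\varepsilon_n,-2\varepsilon_n)$ and radius $\varepsilon_n/1000$. Endow $N$ with $g_N=\Omega^2(-\de y^2+\de x^2)$, where $\Omega=1$ outside the discs and the vertical diameter of $D_n$ has length at least $n$. The spacetime $(\R\times N,\de z^2+g_N)$ has the temporal function $y$ and the complete Killing field $K=\partial_z$.

A causal curve starting in $D_n$ can cross $y=\varepsilon_n/2$ only slightly to the left of $S_{n+1}$, and it is then stopped by $S_n$. So the sets $J^+(D_n)$ shrink to the removed origin, and each point of $N$ lies in finitely many of them. Therefore the Lorentzian distance of $N$ is finite. This distance bounds the variation of $z$ along causal curves, so \eqref{eesc} holds.

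Suppose that $z+f$ were a temporal function, with $f:N\to\R$. Then $f$ would increase along each causal curve of $N$ by at least its length. The lowest point of $D_n$ is in the future of $p=(-10,0)$. The point $(\frac34\varepsilon_n,-\frac74\varepsilon_n)$ lies on the lightlike segment joining the left end of $S_{n+1}$ with the right end of $S_n$. It belongs to the closure of the future of the highest point of $D_n$, and to the closure of the past of $q=(10,0)$. Hence $f(q)-f(p)\geq n$ for all $n$, which is absurd.
\end{exe}

\section{Applications to wind Finslerian structures}\label{s6}

Let $\Sigma\subset TM$ be a wind Finslerian structure on a connected manifold $M$ \cite[Section 2]{CJS}. That is, $\Sigma$ is a smooth field of compact, strongly convex hypersurfaces $\Sigma_x=\partial B_x\subset T_xM$, which need not enclose the origin. It determines on $\R\times M$ the cone structure
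\[
\C_\Sigma=\{\lambda(1,v):\ \lambda>0,\ v\in\bar B_x,\ x\in M\},
\]
which is invariant under the flow of $\partial_t$. The equivalences (A) and (B) of the Introduction hold for $\C_\Sigma$. This is \cite[Theorem 5.9]{CJS} when the $\Sigma_x$ are ellipsoids, and \cite[Section 8]{CJ} in general.

The adapted temporal functions are the functions $t-f$ such that $f:M\to\R$ is smooth and $\de f<1$ on $\Sigma$. We call such an $f$ {\em admissible}. The map $(t,x)\mapsto(t-f(x),x)$ carries $\C_\Sigma$ onto $\C_{\Sigma^f}$, where
\[
\Sigma^f=\Big\{\frac{v}{1-\de f(v)}:\ v\in\Sigma\Big\}
\]
is the {\em trivial projective change} of $\Sigma$. Its conic metrics are $F-\de f$ and $F_l-\de f$, where $F,F_l$ are those of $\Sigma$, and it has the same pregeodesics (compare \cite[Proposition 6.10]{CJS}).

\begin{thm}\label{twind}
For any wind Finslerian structure, the following assertions are equivalent:
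\begin{enumerate}[(a)]
\item $\bar B^+_\Sigma(x,r)\cap\bar B^-_\Sigma(y,r')$ is compact for all $x,y\in M$ and $r,r'>0$.
\item For some admissible $f$, all the forward balls of $\Sigma^f$ are precompact.
\item For some admissible $f$, $\Sigma^f$ is forward and backward geodesically complete.
\item There are a smooth function $f$ and a complete Riemannian metric $h$ on $M$ such that
\[
|v|_h+\de f(v)<1\qquad\text{for all }v\in\Sigma .
\]
\item There are two admissible functions whose difference is a proper map $M\to\R$.
\end{enumerate}
In this case, let $A\subset M$ be compact and let $H$ be a compact Lie group acting smoothly on $M$ and preserving $\Sigma$. Then $f$ and $h$ in (c) and (d) can be chosen $H$-invariant and with $f=0$ on $A$.
\end{thm}

\begin{proof}
Let $G=\R\times H$ act on $\R\times M$, and let $\chi$ be the first projection. The coordinate $t$ is adapted and temporal, and $\chi$ is proper. So the action is escaping, by Theorem~\ref{tstable}. By (A), assertion $(a)$ is then equivalent to Theorem~\ref{tmain}-$(i)$. Taking $H$ trivial, this already gives $(a)\Leftrightarrow(e)$.

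$(a)\Rightarrow(d)$. Theorem~\ref{tmain} provides a uniform adapted temporal function $t-f$, where $f$ is $H$-invariant and vanishes on $A$. Let $\tilde h$ be the corresponding complete invariant metric on $\R\times M$. Let $h_1$ be the metric on $M$ for which the projection is a Riemannian submersion. It is complete and $H$-invariant, and
\[
|v|_{h_1}\leq|(1,v)|_{\tilde h}\leq1-\de f(v)\qquad\text{for all }v\in\Sigma .
\]
The right-hand side is positive, so $h=h_1/4$ satisfies the strict inequality.

$(d)\Rightarrow(c)$. The function $f$ is admissible and, by convexity, the inequality in $(d)$ holds on each $\bar B_x$. So, if a causal curve is parametrized by $t-f$, its projection on $M$ has $h$-speed at most $1$. By completeness, the curve has a limit at each finite end of its domain. Thus $t-f$ is Cauchy, and (B) applies to $\Sigma^f$.

$(c)\Rightarrow(b)$. This is part of (B).

$(b)\Rightarrow(a)$. The structure $\Sigma^f$ satisfies $(a)$, so $\C_{\Sigma^f}$ is globally hyperbolic. Hence so is the isomorphic structure $\C_\Sigma$, and (A) applies.
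\end{proof}

The implication $(a)\Rightarrow(c)$ contains Matveev's theorem \cite{Mat} and the Randers-Kropina case \cite[Corollary 6.11]{CJS}. Benavides Navarro and Minguzzi \cite{BM} proved that, for a complete {\em timelike} Killing field, the cones can be widened keeping both global hyperbolicity and the symmetry. Assertion $(d)$ removes the restriction on the causal character and identifies the wider metric.

\begin{cor}
An SSTK splitting is globally hyperbolic iff its future-pointing causal vectors are future-pointing timelike for some metric $-\de(t-f)^2+h$, where $f$ is a smooth function on $M$ and $h$ is a complete Riemannian metric on $M$.
\end{cor}

\begin{proof}
This inclusion of cones is the inequality in Theorem~\ref{twind}-$(d)$.
\end{proof}

\begin{exe}
(1) On $M=(0,1)$, let $\Sigma_x=\{\partial_x,3\partial_x\}$, the Euclidean indicatrix displaced by the wind $2\partial_x$. It satisfies $(a)$ and is incomplete. The line $x=1/2$ is a spacelike Cauchy hypersurface of $\R\times M$ to which $K$ is tangent, so the argument for causal $K$ fails. Nevertheless, $f(x)=\log\frac{1-x}{x}$ is admissible, and the speeds of $\Sigma^f$ are bounded by $x(1-x)$. Hence $\Sigma^f$ is complete.

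(2) A bound by a complete Riemannian metric is a known sufficient criterion for completeness \cite{JS17}. Theorem~\ref{twind} shows that it is also necessary up to a projective change, and this change cannot be avoided. On $M=\R$, take $\Sigma_x=\{(W(x)\pm1)\partial_x\}$ with $W(x)=e^{x^2}\sin x$. The points with $W>1$ can be crossed only rightwards, and those with $W<-1$ only leftwards. So all the balls are bounded and $\Sigma$ is complete. However, $1/(1+|W|)$ is integrable, so any Riemannian metric whose unit balls contain $\Sigma$ gives finite length to $\R$.
\end{exe}

\section{Further applications}\label{s7}

\subsection{Stationary black holes}
Condition \eqref{eesc} is automatic in the future of the region where a Killing field is future-pointing timelike.

\begin{cor}\label{cbh}
Let $(L,g)$ be globally hyperbolic, with a complete Killing field $K$ which is future-pointing timelike on a non-empty set $Z$. Let $H$ be a compact Lie group of time-orientation preserving isometries commuting with the flow. Let $U\subset I^+(Z)$ be open, connected, causally convex and invariant under $\R\times H$. Then $U$ admits an SSTK splitting with Killing field $K$ whose slices are $H$-invariant Cauchy hypersurfaces of $U$.
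\end{cor}

\begin{proof}
Being causally convex, $U$ is globally hyperbolic. Let $p,q\in U$, and choose $z\in Z$ with $z\ll p$. Along the orbit of $z$, $g(K,K)$ is a negative constant, so this orbit is timelike and has no endpoint. Hence $\tau(\Phi_s(z))\to+\infty$ as $s\to+\infty$, for a Cauchy temporal function $\tau$ of $L$. If $\Phi_s(p)\ll\eta q$ with $\eta\in H$, then $\tau(\Phi_s(z))\leq\max_{H\cdot q}\tau$, which bounds $s$ from above. So the action of $\R\times H$ on $U$ is escaping, and Theorem~\ref{tmain} applies.
\end{proof}

For a connected invariant $Z$, one can take as $U$ the domain of outer communications $I^+(Z)\cap I^-(Z)$. Time functions adapted to $K$ on such domains were constructed by Chru\'sciel and Costa \cite[Section 4]{CC}, under asymptotic flatness and $I^+$-regularity; see also \cite[Section 2]{Ra} for their orbit spaces. Corollary~\ref{cbh} requires no asymptotics, field equations or regularity of horizons. It also applies to $U=I^+(Z)$, which in Kruskal spacetime comprises an exterior region, its future horizon and the black hole interior.

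\subsection{Other groups}
The case $\chi=0$ of Theorem~\ref{tmain} reads as follows.

\begin{cor}
A proper action on a globally hyperbolic cone structure preserves some Cauchy temporal function iff $\{\varphi\in G: p\ll\varphi q\}$ is precompact for all $p,q\in L$.
\end{cor}

For compact $G$ the condition is void, and one recovers the invariant Cauchy temporal functions of \cite{Mu}. For free actions of discrete groups, it corresponds to the known criterion for the global hyperbolicity of a quotient, see \cite{Ha}.

The case $G=\Z$ concerns Zermelo's navigation under a time-periodic wind. Consider a cone structure on $\R\times M$ which is invariant under $t\mapsto t+1$ and has $t$ as a temporal function. By Theorems~\ref{tstable} and \ref{tmain}, it is globally hyperbolic iff $t-f(t,x)$ is a Cauchy temporal function for some smooth $f$ which is $1$-periodic in $t$.

\section{Conclusions and further developments}

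The existence of an SSTK splitting, which is the standing hypothesis of \cite[Theorem 5.9]{CJS}, is a property of the causal relations and the orbits of $K$. The last two items of that theorem differ only by the choice of slice, for any strength of the wind. Consequently, any property of complete wind Finslerian structures which is invariant under trivial projective changes already holds when the intersections of closed forward and backward balls are compact.

Two points are not settled here. When $\chi$ is not proper, Theorem~\ref{tstable} gives only a sufficient condition for an adapted temporal function. Also, the complete metric in Theorem~\ref{twind}-$(d)$ is an auxiliary one, and we have not determined when the Riemannian metric in the Zermelo data of $\Sigma^f$ can be made complete.

\section*{Appendix: List of symbols}

\begin{center}
\begin{tabular}{lll}\toprule
Symbol & Meaning & Reference\\ \midrule
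$\C$ & future-pointing causal vectors & Section~\ref{s2}\\
$\leS$ & order defined by the temporal functions & Section~\ref{s2}\\
$G,\ \chi$ & symmetry group, homomorphism to $\R$ & Section~\ref{s2}\\
$G(A,c),\ c_A$ & sets and bounds for an escaping action & Lemma~\ref{lcompact}\\
$u_j,\ \Psi$ & future bumps and their average & Prop.~\ref{pconstr}\\
$t^\pm,\ \rho$ & auxiliary functions and their half-difference & Eq.~\eqref{emean}\\
$\bar J$ & closure of the causal relation & Section~\ref{s5}\\
$\Sigma^f$ & trivial projective change of $\Sigma$ & Section~\ref{s6}\\ \bottomrule
\end{tabular}
\end{center}

\end{document}
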